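\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\mo}{o}
\DeclareMathOperator{\mc}{mc}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\gee}{\epsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\res}{{\restriction}}
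\newcommand{\cat}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Extender Based Magidor-Radin Forcing]{Supercompact Extender Based Magidor-Radin Forcing: Long Extenders, Optimal Lengths, and Supercompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We remove the GCH and the bound $\gl<j_{E_0}(\gk)$ from Merimovich's theorem on supercompact extender based Magidor-Radin forcing. We compute the cofinality of $\gk$ for sequences of every length and find the optimal length for measurability. After a cofinality preserving preparation, a variant of the forcing keeps $\gk$ supercompact.
\end{abstract}
\maketitle

\section{Introduction}

The extender based Prikry forcing of Gitik and Magidor \cite{GM} singularizes a cardinal and blows up its power in one step. Merimovich combined it with the forcing notions of Magidor \cite{Magidor} and Radin \cite{Radin} in \cite{M03,M11}, adapted it to extenders of supercompact type in \cite{M11sc}, and joined the two lines in \cite{M17}. The last of these forcing notions adds a club to $\gk$. It collapses an interval of cardinals above $\gk$ and above each limit point of the club. It was applied to HOD in \cite{GMer}.

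The theorem of \cite{M17} assumes the GCH. It also assumes that the directedness $\gl$ of the extenders is below $j_{E_0}(\gk)$, which is singled out there as the main restriction. It finds the cofinality of $\gk$ for certain lengths up to $\gl$, and obtains a measurable cardinal from length $\gl^{++}$. We remove both assumptions, treat all lengths, and go from measurability to supercompactness.

Some terminology is needed for the statements. An extender $E$ is a directed system of ultrafilters and projections with a well founded ultrapower $j_E\colon V\to M$. We call it \emph{$\gl$-directed} if ${}^{<\gl}M\subseteq M$. For a sequence $\vec E=\seq{E_\xi\mid\xi<\mo(\vec E)}$ we write $j_\xi\colon V\to M_\xi$ for the ultrapowers. The sequence is \emph{Mitchell increasing} if $\vec E\res\xi\in M_\xi$ for each $\xi$.

The forcing uses only certain measures derived from the extenders. We collect these in a \emph{system} $v$ (Definition~\ref{system}). A system has parameters $\gk_v<\gl_v\le\gee_v$, a length $\mo(v)$, and ultrafilters $U_\xi(d)$ for $\xi<\mo(v)$ and $d\in[\gee_v]^{<\gl_v}$. Let $\rho(v)$ be the least $\rho\le\mo(v)$ such that
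\[
\bigcap_{\xi<\rho}U_\xi(d)=\bigcap_{\xi<\mo(v)}U_\xi(d)\quad\text{for all }d.
\]
We say $v$ has a \emph{repeat point} if $\rho(v)<\mo(v)$. Finally, call $\seq{\gk,\gl,\gee}$ \emph{suitable} if $\gk$ is inaccessible, $\gl>\gk$ is regular, $\tau^{<\gk}<\gl$ for each cardinal $\tau<\gl$, and $\gee\ge\gl$ is an ordinal.

\begin{thmA}
Let $\seq{\gk,\gl,\gee}$ be suitable. Let $\vec E$ be a nonempty Mitchell increasing sequence of $\gl$-directed extenders with critical point $\gk$. Assume that for each $\xi<\mo(\vec E)$,
\begin{equation}\tag{$*$}
M_\xi\models|\gee|^{<\gl}\le j_\xi(\tau)\quad\text{for some }\tau<\gl .
\end{equation}
Then there is a system $u$ with parameters $\gk,\gl,\gee$ such that either $\mo(u)=\mo(\vec E)$, or $\mo(u)<\mo(\vec E)$ and $u$ has a repeat point. The first alternative holds if $\xi\le j_\xi(\gk)$ for all $\xi$.

There is a forcing notion $\PP(u)$ which adds a club $C\subseteq\gk$ and attaches to each $\gamma\in C$ a system $v$ with $\gk_v=\gamma$. Let $\cL$ consist of $u$ and the systems attached to the limit points of $C$. For $v\in\cL$ compute $\delta=\cf\rho(v)$ and $\sigma=|\gee_v|^{<\gl_v}$ in $V$. The following hold in the generic extension.
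\begin{enumerate}
\item $\gk_v$ is a strong limit cardinal, $\gk_v^+=\gl_v$, and $2^{\gk_v}=|\sigma|$.
\item If $\delta=1$ or $\gk_v\le\delta<\gl_v$, then $\cf\gk_v=\omega$.
\item If $\omega\le\delta<\gk_v$, then $\cf\gk_v=\cf\delta$.
\item If $\delta\ge\gl_v$, then $\gk_v$ is inaccessible.
\item If $v$ has a repeat point, then $\gk_v$ is measurable. This is the case whenever $\cf^V\mo(v)>\sigma$.
\item If $\mo(v)\le\gee_v$, then $\rho(v)=\mo(v)$ and $\gk_v$ is not measurable.
\end{enumerate}
All cardinals outside the intervals $(\gk_v,\gl_v)$ and $(\gl_v,(2^{<\gl_v})^V]$, for $v\in\cL$, are preserved.
\end{thmA}

\begin{thmB}
Assume the GCH. Let $\gk$ be supercompact and let $\seq{\gk,\gl,\gee}$ be suitable. In a cofinality preserving extension there are a system $u$ with these parameters and a condition in $\PP(u)$ which forces the following. Clauses (1)--(6) hold, the collapsed cardinals are exactly those in the intervals $(\gk_v,\gl_v)$ for $v\in\cL$, and $\gk$ is supercompact.
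\end{thmB}

Hypothesis $(*)$ restricts only $\gee$. It holds whenever $\gee\le\max\{\gl,j_\xi(\gk)\}$, so for $\gee=\gl$ it is no assumption at all. In \cite{M17} the bound on $\gee$ is stated for $E_0$ alone, but the definition of the conditions there presupposes $j_0(\gk)\le j_\xi(\gk)$. The other restriction of \cite{M17}, that $\tau^{<\gk}<\gl$ for $\tau<\gl$, cannot be dropped. Indeed, if $\gk$ is inaccessible and $\gl=\gk^+$ in an outer model, then $({}^{<\gk}\tau)^V$ has size at most $\gk$ there.

By clause (5), length $\sigma^+$ suffices for measurability. By clause (6) no smaller bound in terms of $\sigma$ is possible, since for $\theta<\sigma^+$ the ordinal $\gee=\max\{\sigma,\theta\}$ gives the same $\sigma$. Under the GCH we recover the bound $\gl^{++}$ when $\gee<\gl^{++}$, and lower it to $\gl^+$ when $\gee<\gl^+$. The arXiv version of \cite{M17} states the bound $\gl^{++}$ for all $\gee$. Its proof takes the supremum of $|\gee|^{<\gl}$ ordinals below $\gl^{++}$, and so needs $\gee<\gl^{++}$. Clause (6) shows that for our forcing this limitation is real. Similarly, the value $2^\gk=|\gee|$ given there needs $\cf|\gee|\ge\gl$.

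For an example, take a Mitchell increasing $\omega_1$-sequence of extenders witnessing that $\gk$ is huge with target $\gk_1$, and let $\gl=\gee=\gk_1^+$. In the extension $\gk$ has cofinality $\omega_1$ and its successor is $(\gk_1^+)^V$, so the common value $j_\xi(\gk)$ is collapsed. For another, assume the GCH and let $\gl=\gee=\gk^{++}$. Length $\gk^{++}$ leaves $\gk$ inaccessible and not measurable, while length $\gk^{+3}$ leaves it measurable.

Objects, good pairs and the integration of lower parts come from \cite{M11,M17}, and our bookkeeping is close to that of \cite{GJ}. Repeat points and the preservation of large cardinals by plain Radin forcing go back to Radin \cite{Radin} and Mitchell \cite{Mitchell}; see \cite{Gitik} for these and for the cofinality analysis which we follow. The case $\gk\le\delta<\gl$ extends an argument of Gitik appearing in \cite{M17}. For $\gl=\gk^+$, forcing of this kind without the GCH was considered in \cite{BG}. Supercompact Radin forcing without extenders preserves large cardinals \cite{FW,CFG}, including supercompactness \cite{GOP}.

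With extenders, the Cohen parts of the conditions stand in the way of a master condition. To prove Theorem~B we develop the forcing with the Cohen poset replaced by a poset which need only be distributive, and then take one whose members pairwise almost agree. We obtain it by factoring Cohen forcing, in the spirit of Kunen's factorization through a Suslin tree \cite{Kunen78}. We do not know how to avoid a preparation in Theorem~B. We also keep $\gee$ fixed along the sequence, so the case $\gee=\sup_\xi j_\xi(\gk)$, treated for $\gl=\gk^+$ in \cite{M11}, is not covered in general.

Section~\ref{sec:systems} defines systems and derives them from extenders. Section~\ref{sec:forcing} defines the forcing and deals with the cardinals above $\gk$. Section~\ref{sec:dense} analyzes dense sets. Section~\ref{sec:kappa} completes the proof of Theorem~A, and Section~\ref{sec:sc} proves Theorem~B. Only standard facts on forcing and large cardinals are assumed.

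\section{Systems, Normality, and Long Extenders}\label{sec:systems}

For a suitable triple let $\CC(\gk,\gl,\gee)$ be the set of functions $f\colon d\to V_\gk$ with $d\in[\gee]^{<\gl}$, ordered by reverse inclusion.

\begin{definition}
A \emph{base} is a suitable triple together with a nonempty set $\TT\subseteq\CC(\gk,\gl,\gee)$ such that:
\begin{enumerate}[label=(B\arabic*)]
\item $\TT$ is closed under restrictions and under changing fewer than $\gk$ values. Each $f\in\TT$ extends in $\TT$ to each larger domain in $[\gee]^{<\gl}$.
\item If the union of fewer than $\gk$ members of $\TT$ is a function, then it is in $\TT$.
\item The intersection of fewer than $\gl$ dense open subsets of $\TT$ is dense.
\end{enumerate}
\end{definition}

For Theorem~A we take $\TT=\CC(\gk,\gl,\gee)$. Another base appears in Section~\ref{sec:sc}.

Systems are defined by recursion on $\gk$. Each system $v$ has a base $\seq{\gk_v,\gl_v,\gee_v,\TT_v}$, and $\cF_v(d)$ denotes the intersection of its ultrafilters over $d$. If $\mo(v)=0$ this is the improper filter. Fix a base $\seq{\gk,\gl,\gee,\TT}$ and suppose we know which members of $V_\gk$ are systems.

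An \emph{object} over $d\in[\gee]^{<\gl}$ is a pair $\nu=\seq{u_\nu,\pi_\nu}$. Here $u_\nu\in V_\gk$ is a system, and $\pi_\nu$ is an increasing function from a subset of $d$ of size less than $\gl_{u_\nu}$ into $\gee_{u_\nu}$. We write $\gk_\nu$, $\gee_\nu$, $\TT_\nu$, $\cF_\nu$, $\mo(\nu)$ for the data of $u_\nu$, and $\dom\nu$, $\ran\nu$, $\nu(\alpha)$ for those of $\pi_\nu$. By convention $\nu(\gee)=\gee_\nu$. The set $\OB(d)$ of objects over $d$ has size less than $\gl$. The object $\nu\res d$ is obtained by restricting $\pi_\nu$. The \emph{lift} of $A\subseteq\OB(d)$ to $e\supseteq d$ is $\{\nu\in\OB(e)\mid\nu\res d\in A\}$.

Let $\mu<\nu$ mean that $u_\mu\in V_{\gk_\nu}$ and $\dom\mu\subseteq\dom\nu$. In this case set $\mu\dn\nu=\seq{u_\mu,\pi_\mu\circ\pi_\nu^{-1}}$. This map is an order isomorphism from the predecessors of $\nu$ onto the objects of $u_\nu$ over $\ran\nu$. In particular $\nu$ has fewer than $\gk$ predecessors. For a function $f$ on $d$ and $A\subseteq\OB(d)$ set
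\[
f\dn\nu=f\circ\pi_\nu^{-1},\qquad A\dn\nu=\{\mu\dn\nu\mid\mu\in A,\ \mu<\nu\}.
\]
We say $A$ \emph{reflects at} $\nu$ if $A\dn\nu\in\cF_\nu(\ran\nu)$.

\begin{definition}\label{system}
A \emph{system} $u$ consists of a base, an ordinal $\mo(u)$, and sets $U_\xi(d)$ for $\xi<\mo(u)$ and $d\in[\gee]^{<\gl}$, satisfying the following. We write $\cF_{<\xi}(d)=\bigcap_{\zeta<\xi}U_\zeta(d)$, and ``almost all'' refers to $U_\xi(d)$ unless stated otherwise.
\begin{enumerate}[label=(U\arabic*)]
\item $U_\xi(d)$ is a $\gk$-complete ultrafilter on $\OB(d)$. For $e\supseteq d$, a set is in $U_\xi(d)$ iff its lift is in $U_\xi(e)$.
\item Given $\alpha\in d$ and $\gamma<\gk$, almost all $\nu$ satisfy $\alpha\in\dom\nu$ and $\gk_\nu>\gamma$. A function choosing a predecessor of almost every $\nu$ is constant almost everywhere.
\item If $f\in\TT$ has domain $d$, then $f\dn\nu\in\TT_\nu$ for almost all $\nu$. A set $A\subseteq\OB(d)$ reflects at almost all $\nu$ iff $A\in\cF_{<\xi}(d)$.
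\item Suppose that for almost all $\nu$ we are given $g^\nu\in\TT_\nu$ with $\dom g^\nu\supseteq\ran\nu$, and a set $B^\nu$ of objects of $u_\nu$ over $\dom g^\nu$. Then there are $g\in\TT$ with domain $e\supseteq d$ and $B\subseteq\OB(e)$ such that $g\dn\nu=g^{\nu\res d}$ and $B\dn\nu=B^{\nu\res d}$ for $U_\xi(e)$-almost all $\nu$.
\item If $F(\nu)\in\gee_\nu$ for almost all $\nu$, then for some $\alpha<\gee$ we have $F(\nu\res d)=\nu(\alpha)$ for $U_\xi(d\cup\{\alpha\})$-almost all $\nu$. For $\alpha\in d\cup\{\gee\}$, we have $\mo(\nu)<\nu(\alpha)$ for almost all $\nu$ iff $\xi<\alpha$.
\end{enumerate}
\end{definition}

We write $\cF$ for $\cF_u$. By (U1) and (U2), almost all objects lie above a given one, and $U_\xi(d)$ is closed under the diagonal intersections $\{\nu\mid\forall\mu<\nu\ \nu\in A_\mu\}$. Since objects have fewer than $\gk$ predecessors, diagonal intersections may be indexed by finite increasing sequences of objects, and we may press down to such sequences. By (U3) for $A=\emptyset$, almost all $\nu$ have $\mo(\nu)=0$ iff $\xi=0$. By (U1) for $u_\nu$, the lift of $A\subseteq\OB(d)$ reflects at $\nu$ iff $A$ reflects at $\nu\res d$.

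\begin{lemma}\label{repeat}
If $\mo(u)\le\gee$, then $\rho(u)=\mo(u)$. If $\cf\mo(u)>|\gee|^{<\gl}$, then $u$ has a repeat point.
\end{lemma}
\begin{proof}
If $\xi<\mo(u)\le\gee$ and $\xi\in d$, then $\{\nu\mid\mo(\nu)<\nu(\xi)\}$ is in $\cF_{<\xi}(d)\setminus U_\xi(d)$. For the second statement, there are at most $|\gee|^{<\gl}$ pairs $\seq{d,A}$ with $A\subseteq\OB(d)$ and $A\notin\cF(d)$. For each of them choose $\xi$ with $A\notin U_\xi(d)$. The chosen ordinals are bounded in $\mo(u)$.
\end{proof}

The axioms at $\xi$ involve only $u\res(\xi+1)$. Thus systems can be built one step at a time, with nothing to check at limits.

\begin{lemma}\label{step}
Let $w$ be a system of length $\xi$ on our base. Let $i\colon V\to N$ be elementary with critical point $\gk$, where ${}^{<\gl}N\subseteq N$ and $w\in N\cap V_{i(\gk)}$. Set
\[
\mc(d)=\seq{w,(i\res d)^{-1}},\qquad U_\xi(d)=\{A\subseteq\OB(d)\mid\mc(d)\in i(A)\}.
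\]
These ultrafilters extend $w$ to a system of length $\xi+1$.
\end{lemma}
\begin{proof}
Axiom (B3) passes to inner models. The other axioms quantify only over sets which are in $N$ by closure. So $w$ is a system in $N$, with the same objects, and $\mc(d)\in i(\OB(d))$. Now (U1), (U5) and the first part of (U2) are immediate.

A predecessor of $\mc(d)$ has its system in $V_\gk$, and its domain is a subset of $i''d$ of size less than $\gk$. Hence the predecessors of $\mc(d)$ are exactly the objects $i(\mu)$ for $\mu\in\OB(d)$. This gives the rest of (U2). Since $i(\mu)\dn\mc(d)=\mu$, we get
\[
i(A)\dn\mc(d)=A\quad\text{and}\quad i(f)\dn\mc(d)=f,
\]
which gives (U3). For (U4) let $\seq{g,B}$ be the value of $i(\nu\mapsto\seq{g^\nu,B^\nu})$ at $\mc(d)$, and use the same equations over $e=\dom g$.
\end{proof}

If $\gl>j_E(\gk)$ the lemma does not apply to $j_E$. It is well known that finite iteration raises the image of $\gk$ while keeping closure \cite[\S23]{Kanamori}. We have to show that it also keeps enough of the Mitchell order.

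Let $E$ be $\gl$-directed with critical point $\gk$. Write $j=j_E\colon V\to M$, let $j^n$ be the $n$-fold composition of $j$, and set $\gk_n=j^n(\gk)$. By Kunen's theorem \cite{Kunen71}, $j''\sup_n\gk_n\notin M$. As $\gl$ is regular, there is $m$ with $\gk_m<\gl\le\gk_{m+1}$. Set $i_E=j^{m+2}$.

By closure and induction, $\gk_m$ is inaccessible. So $j(\gk_m)\ge\gl$ is inaccessible in $M$. Therefore $(*)$ holds for $E$ whenever $\gee\le j(\gk_m)$, and in particular when $\gee\le\max\{\gl,j(\gk)\}$.

\begin{lemma}\label{iterate}
Let $w$ be a system on our base such that $w\in j(H_{\tau^+})$ for some cardinal $\tau<\gl$.
\begin{enumerate}
\item Lemma~\ref{step} applies to $w$ and $i_E$.
\item Let $M'$ be an inner model of ZFC with ${}^{<\gl}M'\subseteq M'$ and $E,w\in M'$. The ultrafilters derived from $w$ and $i_E$ are definable in $M'$ from $E$ and $w$, by a formula independent of $M'$, $E$ and $w$.
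\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $N_n$ be the target of $j^n$. Thus $N_1=M$ and $N_{n+1}=j^n(M)$. By elementarity, $N_{n+1}$ is an inner model of $N_n$ which is closed in $N_n$ under sequences of length less than $j^n(\gl)$. By induction, each $N_n$ with $n\ge1$ is closed under sequences of length less than $\gl$ and has the same $H_{j(\gl)}$ as $M$. Finally, $w\in H^M_{j(\gl)}$ and $j(\gl)\le\gk_{m+2}$.

(2) Let $H=H_{\tau^+}$ for any cardinal $\tau\in[\gk,\gl)$. Then $H\in M'$. Let $S$ be the underlying set of one of the ultrafilters of $E$. Every subset of $S$ is in $M'$, since it or its complement belongs to that ultrafilter. A function from $S$ to $H$ is coded by a subset of $S\times\tau$, and every such subset is in $M'$. This follows from closure if $|S|<\gl$, and otherwise from a bijection between $S\times\tau$ and $S$ in $M'$. So $M'$ computes the ultrapower of $H$ correctly. Hence it computes $j\res H$, and $j(X)$ for each $X\subseteq H$ in $M'$. In particular it computes $m$.

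Fix $d$ and its increasing enumeration $c\colon\eta\to d$. Take $\tau\ge\eta$ so large that $w\in j(H)$. Let $Z$ be the set of pairs $\seq{x,\pi}\in H$ with $\pi$ a partial function on $\eta$. For any pair $z=\seq{x,\pi}$ with $\pi$ a partial function on $\eta$, set
\[
z^{(k)}=\seq{x,\{\seq{j^k(\beta),\pi(\beta)}\mid\beta\in\dom\pi\}}.
\]
Given $A\subseteq\OB(d)$, set $A_0=\{\seq{u_\nu,\pi_\nu\circ c}\mid\nu\in A\}$ and
\[
A_k=\{z\in Z\mid z^{(k)}\in j^k(A_0)\}.
\]
If $z\in Z$ or $z=\seq{w,c}$, then $z^{(1)}\in j(Z)$, because $j\res\eta\in M$. Apply $j$ to the definition of $A_k$. As $j(j^k\res\eta)$ sends $j(\beta)$ to $j^{k+1}(\beta)$, for these $z$ we get
\[
z^{(1)}\in j(A_k)\iff z^{(k+1)}\in j^{k+1}(A_0).
\]
Thus $A_{k+1}=\{z\in Z\mid z^{(1)}\in j(A_k)\}$, and $M'$ computes the sets $A_k$ by recursion. Moreover,
\[
\mc(d)\in i_E(A)\iff\seq{w,c}^{(m+2)}\in j^{m+2}(A_0)\iff\seq{w,c}^{(1)}\in j(A_{m+1}).
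\]
The last statement is evaluated correctly in $M'$.
\end{proof}

\begin{claim}\label{getsystem}
Under the hypotheses of Theorem~A there is a system $u$ as in its first paragraph.
\end{claim}
\begin{proof}
Use the base $\CC(\gk,\gl,\gee)$. By recursion we build $w_\xi$ of length $\xi$, passing from $w_\xi$ to $w_{\xi+1}$ by means of $i_{E_\xi}$. Suppose $w_\xi$ has been built and $\xi<\mo(\vec E)$. Since $\vec E\res\xi\in M_\xi$, Lemma~\ref{iterate}(2) lets us repeat the recursion inside $M_\xi$. So $w_\xi\in M_\xi$. Its hereditary size there is $|\xi|+|\gee|^{<\gl}$.

If $M_\xi\models|\xi|\le j_\xi(\tau)$ for some $\tau<\gl$, then $(*)$ and Lemma~\ref{iterate}(1) allow us to continue. Otherwise $\xi\ge\eta$, where $\eta=((|\gee|^{<\gl})^+)^{M_\xi}$. By Lemma~\ref{repeat} in $M_\xi$, the system $w_\eta$ has a repeat point, and we let $u=w_\eta$. If this never happens we let $u=w_{\mo(\vec E)}$.
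\end{proof}

\section{The Forcing Notion}\label{sec:forcing}

A \emph{block} for a system $v$ with $\mo(v)>0$ is a triple $b=\seq{v,f,A}$, where $f\in\TT_v$ and $A\in\cF_v(\dom f)$. We say $b$ is over $\dom f$. If $\mo(v)=0$, the only block is the \emph{trivial} block $\seq{v,\emptyset,\emptyset}$. We call $\seq{v,g,B}$ a \emph{direct extension} of $\seq{v,f,A}$, written $\le^*$, if $g\supseteq f$ and $B$ is contained in the lift of $A$. Sequences of blocks are compared coordinatewise. By (B2), fewer than $\gk_v$ blocks for $v$ with pairwise compatible functions have a common direct extension.

\begin{definition}
Let $b=\seq{v,f,A}$ be a block. An object $\nu\in A$ is \emph{addable} to $b$ if $f\dn\nu\in\TT_\nu$ and $A$ reflects at $\nu$. In this case $b\cat\nu=\seq{b\dn\nu,b\up\nu}$ is defined as follows.

If $\mo(\nu)>0$, then $b\dn\nu=\seq{u_\nu,f\dn\nu,A\dn\nu}$. Otherwise $b\dn\nu$ is the trivial block for $u_\nu$. We set $b\up\nu=\seq{v,f\up\nu,A\up\nu}$, where $A\up\nu=\{\mu\in A\mid\nu<\mu\}$ and
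\[
(f\up\nu)(\alpha)=
\begin{cases}
f(\alpha)&\alpha\notin\dom\nu,\\
\seq{\gk_\nu,\nu(\alpha),\emptyset}&\alpha\in\dom\nu,\ \mo(\nu)>0,\\
\seq{\gk_\nu,\nu(\alpha),f(\alpha)}&\alpha\in\dom\nu,\ \mo(\nu)=0.
\end{cases}
\]
\end{definition}

By (U3) the addable objects form a set in $\cF_v(\dom f)$.

\begin{claim}\label{commute}
Let $b=\seq{v,f,A}$ be a block over $d$.
\begin{enumerate}
\item If $b'\le^*b$ and $\nu$ is addable to $b'$, then $\nu\res d$ is addable to $b$ and $b'\cat\nu\le^*b\cat(\nu\res d)$.
\item Let $\mu$ be addable to $b$. The objects addable to $b\up\mu$ are exactly the objects $\nu>\mu$ addable to $b$.
\item Let $\nu$ be addable to $b$, with $\mo(\nu)>0$. The objects addable to $b\dn\nu$ are exactly the objects $\mu\dn\nu$ with $\mu<\nu$ addable to $b$. Adding $\nu$ and then $\mu\dn\nu$ gives the same three blocks as adding $\mu$ and then $\nu$.
\end{enumerate}
\end{claim}
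\begin{proof}
Clause (1) follows from (B1) and (U1) for $u_\nu$. For $\mu<\nu$, and $X$ equal to $f$ or to $A$, the definitions give
\[
(X\dn\nu)\dn(\mu\dn\nu)=X\dn\mu,\qquad (X\up\mu)\dn\nu=(X\dn\nu)\up(\mu\dn\nu).
\]
If $\mo(\nu)>0$ they also give $(X\up\mu)\up\nu=X\up\nu$. For (2), the functions $(f\up\mu)\dn\nu$ and $f\dn\nu$ differ at fewer than $\gk_\nu$ points, where both have values in $V_{\gk_\nu}$. So one is in $\TT_\nu$ iff the other is. By (U2) for $u_\nu$, the set $A\up\mu$ reflects at $\nu$ iff $A$ does. Clause (3) is read off the three identities.
\end{proof}

So for a finite increasing sequence $\vec\nu$ of objects addable to $b$ we can form $b\cat\vec\nu$, adding the objects in turn to the last block.

\begin{definition}
A condition in $\PP(u)$ is a finite sequence of blocks $\seq{v_k,f_k,A_k}$, $k\le n$, with $v_n=u$, such that for $k<n$ we have $v_k\in V_{\gk_{v_{k+1}}}$ and $v_k\in V_{\gk_\nu}$ for all $\nu\in A_{k+1}$. We set $q\le p$ if $q$ results from replacing each block $b$ of $p$ by a direct extension of some $b\cat\vec\nu$. The sequences $\vec\nu$ may be empty.
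\end{definition}

\begin{claim}\label{order}
The order is transitive. If $q\le^*b\cat\vec\nu$, then $\vec\nu$ is determined by $q$ and $b$.
\end{claim}
\begin{proof}
Let $q\le^*b\cat\vec\nu$ and add an object to a block of $q$. By Claim~\ref{commute}(1), the result directly extends what we get by adding the restricted object to the corresponding block of $b\cat\vec\nu$. In the last block this appends an entry to $\vec\nu$. In the block created by $\nu_k$ the restricted object has the form $\mu\dn\nu_k$. By Claim~\ref{commute}(3) its effect is to insert $\mu$ just before $\nu_k$. Transitivity follows by induction.

Suppose also $q\le^*b\cat\vec\nu'$, and let $f$ be the function of $b$. The two sequences have the same length and the same systems, and they lead to the same last function $g$. Let $\nu$ and $\nu'$ be their last entries. If $\alpha\in\dom\nu'\setminus\dom\nu$, then $g(\alpha)=f(\alpha)\in V_{\gk_{\nu'}}$, while $g(\alpha)$ is a triple beginning with $\gk_{\nu'}$. This is impossible. By symmetry the domains are equal, and then $\nu=\nu'$ is read off $g$. The previous last function is recovered from $g$ and the block of $q$ at $\gk_\nu$. Now use induction.
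\end{proof}

From now on $u$ is any system with $\mo(u)>0$, its base is $\seq{\gk,\gl,\gee,\TT}$, $\PP=\PP(u)$, and $G\subseteq\PP$ is generic. The last block of a condition $p$ is its \emph{top}, written $\seq{f^p,A^p}$, and $d^p=\dom f^p$. The rest of $p$ is its \emph{stem}. Stems belong to $V_\gk$, and each has fewer than $\gk$ extensions. We let $\gamma^p=\gk_v$ for the last system $v$ of the stem, or $\gamma^p=0$ if the stem is empty. In $p\cat\nu$ the object is added to the top.

Let $C$ be the set of $\gk_v$ for the systems $v\ne u$ occurring in $G$. If $p=s\cat t$ and $s$ ends with a block for $v$, then
\[
\PP/p\cong\PP(v)/s\times\PP/t .
\]
Thus $G$ induces a generic filter $G_v\subseteq\PP(v)$.

Let $p\in G$ have top $b$, and let $\gamma\in C$ be above $\gamma^p$. Take $q\le p$ in $G$ with a block at $\gamma$. The part of $q$ above $\gamma^p$ directly extends some $b\cat\vec\nu$. Let $\nu^p_\gamma$ be the entry $\nu$ of $\vec\nu$ with $\gk_\nu=\gamma$. By Claim~\ref{order} and its proof this does not depend on $q$.

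\begin{claim}\label{generic}
Let $p\in G$ and write $\nu_\gamma=\nu^p_\gamma$.
\begin{enumerate}
\item The objects $\nu_\gamma$ lie in $A^p$ and increase with $\gamma$. If $q\le p$ is in $G$ and $\gamma>\gamma^q$, then $\nu^q_\gamma\res d^p=\nu_\gamma$.
\item If $Z\in\cF(d^p)$, then $\nu_\gamma\in Z$ for all large $\gamma\in C$. If $Z\in U_\xi(d^p)$ for some $\xi$, then $\nu_\gamma\in Z$ for unboundedly many $\gamma<\gk$.
\item Let $q\le p$ be in $G$, and let $r$ be an initial part of $q$ ending with a nontrivial block at $\gamma>\gamma^p$. Then $\nu^r_\beta\res\ran\nu_\gamma=\nu_\beta\dn\nu_\gamma$ for $\beta\in C\cap(\gamma^r,\gamma)$.
\item $C$ is a club in $\gk$, and $\gk_v$ is a limit point of $C$ iff $\mo(v)>0$.
\item If $\gamma>\gamma^p$ is a limit point of $C$ and $Z$ reflects at $\nu_\gamma$, then $\nu_\beta\in Z$ for all large $\beta\in C\cap\gamma$.
\end{enumerate}
\end{claim}
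\begin{proof}
Clauses (1) and (3) are contained in the proof of Claim~\ref{order}. For (2), densely often the top set is contained in the lift of $Z$ in the first case. In the second case we can always add an arbitrarily high object from the lift of $Z$.

For (4) fix $\gamma<\gk$. Densely often, all objects in the blocks above $\gamma$ have $\gk_\nu>\gamma$. Such a condition forces $C\cap\gamma$ to be bounded in $\gamma$, unless it has a nontrivial block at $\gamma$. Unboundedness in $\gk$, and in $\gk_v$ when $\mo(v)>0$, follows from (2). Clause (5) follows from (3), and from (2) applied to $G_v$.
\end{proof}

For $\alpha\le\gee$ set $h_\alpha(\gamma)=\nu^p_\gamma(\alpha)$, where $p\in G$ and $\alpha\in d^p\cup\{\gee\}$. This function is defined on a final segment of $C$ and is independent of $p$ modulo bounded sets. If $\alpha<\beta$, then $h_\alpha<h_\beta$ on a final segment of $C$.

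We turn to the cardinals above $\gk$. Fix a large regular $\chi$. A pair $\seq{N,f}$ is \emph{good} if:
\begin{itemize}
\item $u\in N\prec H_\chi$, $|N|<\gl$, $N\cap\gl\in\gl$, and ${}^{<\gk}N\subseteq N$;
\item $f\in\TT$ and $\dom f=N\cap\gee$;
\item each dense open subset of $\TT$ lying in $N$ has a member $f_0\in N$ with $f_0\subseteq f$.
\end{itemize}
Note that $V_\gk\subseteq N$.

\begin{lemma}\label{good}
For $f\in\TT$ and $X\in H_\chi$ there is a good pair $\seq{N,f^*}$ with $X\in N$ and $f\subseteq f^*$. A good pair stays good when fewer than $\gk$ values of its function are changed.
\end{lemma}
\begin{proof}
Let $K\subseteq\TT$ be generic with $f\in K$. By (B3), $V[K]$ has no new sequences of length less than $\gl$ of members of $V$. So the triple is still suitable there. A chain of length $\gk$ yields $N\prec\seq{H_\chi^V,\in,K}$ which contains $u,X,f$ and satisfies the first requirement. Then $N\in V$. By density, $f^*=(\bigcup K)\res N$ is a restriction of a member of $K$. The pair $\seq{N,f^*}$ lies in $V$ and is good by elementarity.

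Let $f'$ differ from $f^*$ on a set $a$ of size less than $\gk$. Then $f'\res a\in N$. Let $D\in N$ be dense open. Consider the functions $g$ with $a\subseteq\dom g$ which fall in $D$ when overwritten by $f'\res a$. By (B1) they form a dense open set, and it belongs to $N$. Hence $\seq{N,f'}$ is good.
\end{proof}

Call $D\subseteq\PP$ \emph{$*$-open} if it is closed under direct extensions.

\begin{lemma}\label{reduce}
Let $\seq{N,f}$ be good and let $D\in N$ be $*$-open. Suppose $x\cat\seq{g,B}\in D$ and $g\supseteq f$. Then there is $x\cat\seq{f_0,A_0}\in D\cap N$ with $f_0\subseteq f$. Consequently $x\cat\seq{f,A}\in D$ for some $A$.
\end{lemma}
\begin{proof}
The set $D_x=\{g'\mid\exists B'\ x\cat\seq{g',B'}\in D\}$ is open in $\TT$ and belongs to $N$. By goodness, some $f_0\subseteq f$ in $N$ either is in $D_x$ or has no extension in $D_x$. The function $g$ excludes the second possibility. Choose $A_0$ by elementarity and let $A$ be its lift.
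\end{proof}

\begin{claim}\label{above}
$\PP$ has the $(2^{<\gl})^+$-cc. In $V[G]$ we have $\gl=|\gk|^+$ and $2^{|\gk|}=|\sigma|$, where $\sigma=(|\gee|^{<\gl})^V$.
\end{claim}
\begin{proof}
By the $\Delta$-system lemma, among $(2^{<\gl})^+$ conditions there are two with the same stem and compatible top functions. These two are compatible.

If $\tau<\gl$, take $p\in G$ with $\tau\subseteq d^p$. Then $\tau\subseteq\bigcup_\gamma\dom\nu^p_\gamma$, so $|\tau|\le|\gk|$ in $V[G]$.

Let $\dot k$ name a function from $\gk$ to $\gl$. Densely many conditions $p$ have a good pair $\seq{N,f^p}$ with $\dot k\in N$. Suppose $q\le p$ decides $\dot k(\beta)$. The function $f^q$ extends a function differing from $f^p$ at fewer than $\gk$ points. By Lemmas~\ref{good} and \ref{reduce}, $q$ is compatible with a condition in $N$ deciding $\dot k(\beta)$. So $p$ forces that all values of $\dot k$ are decided by members of $G\cap N$. In particular $\dot k$ is forced to be bounded, and $\gl$ is preserved.

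The same argument shows that each subset of $\gk$ in $V[G]$ has a name consisting of fewer than $\gl$ pairs $\seq{\check\beta,q}$. As $|\PP|\le\sigma=\sigma^{<\gl}$, we get $2^{|\gk|}\le|\sigma|$. Conversely, the functions $h_\alpha$ show that $2^{|\gk|}\ge|\gee|$. Hence $2^{|\gk|}\ge|\gee|^{|\gk|}\ge|({}^{\tau}\gee)^V|$ for each $\tau<\gl$, and so $2^{|\gk|}\ge|\sigma|$.
\end{proof}

\section{Dense Sets and Measure One Sets}\label{sec:dense}

Let $b=\seq{g,R}$ be a top block over $e$, let $\xi<\mo(u)$, and let $B\subseteq R$ belong to $\cF_{<\xi}(e)$. For $U_\xi(e)$-almost all $\nu$, the object $\nu$ is addable to $b$ and $B$ reflects at $\nu$. For such $\nu$, let $b[B,\nu]$ be $b\cat\nu$ with the set of the lower block shrunk to $B\dn\nu$. If $\mo(\nu)=0$, it is just $b\cat\nu$.

\subsection{Predensity from a single measure}
The first lemma is the usual core of the Prikry property for Radin forcing.

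\begin{lemma}\label{predense}
Let $b,\xi,B$ be as above, and suppose $b[B,\nu]$ is defined for all $\nu$ in a set $X\in U_\xi(e)$. There is $b^*=\seq{g,A^*}\le^*b$ below which $\{b[B,\nu]\mid\nu\in X\}$ is predense.
\end{lemma}
\begin{proof}
Shrink $X$ so that its members have $\mo(\nu)=0$ iff $\xi=0$. If $\xi=0$ let $B'=\emptyset$. Otherwise let $B'$ be the set of $\mu\in B$ at which $B$ reflects. Let $Y$ be the set of $\mu\in R$ at which $\OB(e)\setminus X$ does not reflect. By (U3), $B'\in U_\zeta(e)$ for $\zeta<\xi$, and $Y\in U_\zeta(e)$ for $\zeta>\xi$. Set $A^*=B'\cup X\cup Y$.

Let $q\le^*b^*\cat\vec\mu$. We first extend $q$ so that some entry of $\vec\mu$ is in $X$ and all earlier entries are in $B'$. If all entries are in $B'$, add to the top of $q$ an object from the lift of $X$. Otherwise let $\mu_k$ be the first entry outside $B'$. If $\mu_k\in X$ there is nothing to do. If $\mu_k\in Y$, then $X\dn\mu_k$ belongs to one of the ultrafilters of $u_{\mu_k}$. So some object from its lift is addable to the block of $q$ at $\gk_{\mu_k}$. Adding it inserts a member of $X$ just before $\mu_k$.

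Let $\nu$ be the entry obtained. If $\xi=0$, it is the first entry and $q\le b[B,\nu]$. If $\xi>0$, then $B$ reflects at each earlier entry $\mu$, so $\mu\dn\nu$ is addable to the lower block of $b[B,\nu]$. The later entries are addable to its top. Adding them all gives an extension of $b[B,\nu]$ with the same systems and functions as $b^*\cat\vec\mu$. It is compatible with $q$.
\end{proof}

\subsection{Getting into dense sets by direct extensions}

\begin{lemma}\label{integrate}
Let $\seq{N,f}$ be good, let $D\in N$ be $*$-open, and let $y\cat b$ be a condition with top $b=\seq{f,A}$ over $d$. Suppose that for $U_\xi(d)$-almost all $\nu$ there is $q\le^*b\cat\nu$ with $y\cat q\in D$. Then there are $b'\le^*b$ over some $e$, and a set $B\in\cF_{<\xi}(e)$ contained in the set of $b'$, such that $y\cat b'[B,\nu]\in D$ for $U_\xi(e)$-almost all $\nu$.
\end{lemma}
\begin{proof}
The pair $\seq{N,f\up\nu}$ is good. By Lemma~\ref{reduce} we may take the witness for $\nu$ in the form $q^\nu=\seq{t^\nu,\seq{f\up\nu,R^\nu}}$.

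If $\xi=0$, set $g=f$, $e=d$ and $B_0=\emptyset$. If $\xi>0$, then (U4) gives $g$ and $B_0$ over some $e\supseteq d$ such that $t^{\nu\res d}=\seq{u_\nu,g\dn\nu,B_0\dn\nu}$ for almost all $\nu$. Since $t^{\nu\res d}\le^*b\dn(\nu\res d)$, axiom (U2) gives $g\supseteq f$. Axiom (U3) gives $B_0\in\cF_{<\xi}(e)$.

Intersect $A$ with the diagonal intersection of the sets $R^\nu$, and let $R$ be the lift of the result to $e$. Set $b'=\seq{g,R}$ and $B=B_0\cap R$. Then $b'[B,\nu]\le^*q^{\nu\res d}$ for almost all $\nu$.
\end{proof}

\begin{definition}
A $*$-open set $D$ is \emph{saturated} if the following holds for every condition $x\cat b$ with top $b$, and all $\xi$ and $B$. If $x\cat b[B,\nu]\in D$ for $U_\xi$-almost all $\nu$, then $x\cat b'\in D$ for some $b'\le^*b$.
\end{definition}

\begin{lemma}\label{main}
Let $D$ be dense and saturated, and let $s\cat b$ be a condition with top $b$. There is $b^*\le^*b$ such that $\{x\le s\mid x\cat b^*\in D\}$ is dense below $s$.
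\end{lemma}
\begin{proof}
We may assume $b=\seq{f,A}$, where $\seq{N,f}$ is good and $D\in N$. Let $d=\dom f$ and fix $x\le s$. Call a finite increasing sequence $\vec\mu$ of addable objects \emph{successful} if $x\cat q\in D$ for some $q\le^*b\cat\vec\mu$.

Suppose that for some $\xi$, the sequence $\vec\mu\cat\nu$ is successful for $U_\xi(d)$-almost all $\nu$. By $\gk$-completeness we may assume that the witnesses agree except in their last two blocks. Apply Lemma~\ref{integrate} to the top of $b\cat\vec\mu$, whose function forms a good pair with $N$. Saturation then shows that $\vec\mu$ is successful.

Hence if $\vec\mu$ is unsuccessful, the set of $\nu$ with $\vec\mu\cat\nu$ unsuccessful is in $\cF(d)$. There are now two cases.
\begin{enumerate}[label=(\roman*)]
\item The empty sequence is unsuccessful. A diagonal intersection gives $A_x\in\cF(d)$ from which no sequence is successful. Then $x\cat q\notin D$ for all $q\le\seq{f,A_x}$.
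\item The empty sequence is successful. Lemma~\ref{reduce} gives $A_x$ with $x\cat\seq{f,A_x}\in D$.
\end{enumerate}
Set $b^*=\seq{f,A\cap\bigcap_{x\le s}A_x}$. Given $x_0\le s$, density gives $x\le x_0$ and $q\le b^*$ with $x\cat q\in D$. For this $x$ case (ii) holds, so $x\cat b^*\in D$.
\end{proof}

\begin{corollary}\label{decide}
Let $\dot\beta$ name an ordinal below some fixed $\tau<\gk$, and let $s\cat b$ be a condition with top $b$. There is $b^*\le^*b$ such that $x\cat b^*$ decides $\dot\beta$ for densely many $x\le s$.
\end{corollary}
\begin{proof}
The set of conditions deciding $\dot\beta$ is saturated. Indeed, if almost all $x\cat b[B,\nu]$ decide $\dot\beta$, then almost all give the same value, and Lemma~\ref{predense} applies.
\end{proof}

\begin{corollary}\label{next}
Let $\dot k$ name a function from $\gk$ to $\gk$, let $p\in\PP$, and let $\xi<\mo(u)$. Suppose that for $U_\xi(d^p)$-almost all $\nu$ there is $\tau<\gk$ with $p\cat\nu\Vdash\dot k(\gk_\nu)<\tau$. Then there are $y\cat b'\le p$ and $B$ such that $y\cat b'[B,\nu]$ decides $\dot k(\gk_\nu)$ for $U_\xi$-almost all $\nu$.
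\end{corollary}
\begin{proof}
We may assume $p=s\cat b$, where $\seq{N,f^p}$ is good and $\dot k\in N$. Apply Corollary~\ref{decide} to $p\cat\nu$. We get an extension deciding $\dot k(\gk_\nu)$ whose stem ends at $\gk_\nu$. It directly extends $s^\nu\cat b\cat\vec\mu^{\,\nu}\cat\nu$ for some $s^\nu\le s$ and some $\vec\mu^{\,\nu}$ below $\nu$.

By pressing down, $\vec\mu^{\,\nu}$ is almost everywhere equal to a fixed $\vec\mu$. By $\gk$-completeness, the part of the extension before the block at $\gk_\nu$ is almost everywhere equal to a fixed $y$. Apply Lemma~\ref{integrate} to $y$, the top of $b\cat\vec\mu$, and the set of conditions $q$ deciding $\dot k(\gamma^q)$.
\end{proof}

\section{The Cardinal $\gk$ in the Generic Extension}\label{sec:kappa}

\begin{claim}
For each statement $\varphi$ of the forcing language, every condition has a direct extension deciding $\varphi$.
\end{claim}
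\begin{proof}
We use induction on $\gk$, ignoring trivial blocks. Given $s\cat b$, take $b^*\le^*b$ such that $x\cat b^*$ decides $\varphi$ for densely many $x\le s$. If $s$ is empty we are done. Otherwise, by induction, some $s^*\le^*s$ decides whether the generic filter below $s$ contains an $x$ with $x\cat b^*\Vdash\varphi$. Then $s^*\cat b^*$ decides $\varphi$.
\end{proof}

\begin{claim}\label{bounded}
Let $\gamma<\gk$, and let $\gk_v$ be the largest limit point of $C$ which is at most $\gamma$. Every subset of $\gamma$ in $V[G]$ is in $V[G_v]$, or in $V$ if there is no such limit point. Consequently $\gk$ is a strong limit cardinal in $V[G]$.
\end{claim}
\begin{proof}
Take $s\cat t\in G$ such that $s$ ends with a block for $v$, and all objects in the blocks above $\gamma$ have $\gk_\nu>\gamma$. If there is no $v$, let $s$ be empty. Set $\gamma'=|\gamma\times\PP(v)|$, or $\gamma'=|\gamma|$ if there is no $v$. All nontrivial blocks in extensions of $t$ sit at inaccessibles above $\gamma'$. By the Prikry property and the closure of $\le^*$, the forcing $\PP/t$ adds no subsets of $\gamma'$. So it adds no nice $\PP(v)$-names for subsets of $\gamma$. The last statement follows since $|\PP(v)|<\gk$.
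\end{proof}

Set $\rho=\rho(u)$. The forcing depends on the ultrafilters of $u$ only through the filters $\cF(d)$. So in computing $\cf\gk$ we may, and do, assume $\mo(u)=\rho$.

Call $W\subseteq\OB(d)$ \emph{hereditary} if it reflects at each of its members. Call it \emph{small} if there is $\eta<\rho$ such that $W\notin U_\zeta(d)$ for all $\zeta\in[\eta,\rho)$. Both properties pass to lifts.

\begin{lemma}\label{hereditary}
For each $\xi<\rho$ there are $d$ and a small hereditary set $W\in\cF_{<\xi}(d)$.
\end{lemma}
\begin{proof}
Take $d$ and $Z_0\in\cF_{<\xi}(d)\setminus\cF(d)$. Let $Z_{n+1}$ be the set of $\nu\in Z_n$ at which $Z_n$ reflects. By (U3) all these sets are in $\cF_{<\xi}(d)$. Their intersection $W$ is hereditary, and $W\notin U_\eta(d)$ for some $\eta<\rho$. If $\zeta>\eta$, then by (U3), $W$ fails to reflect at $U_\zeta(d)$-almost all $\nu$. So $W\notin U_\zeta(d)$.
\end{proof}

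\begin{claim}\label{singular}
Let $\delta=\cf^V\rho$. If $\delta=1$ or $\gk\le\delta<\gl$, then $\cf\gk=\omega$ in $V[G]$. If $\omega\le\delta<\gk$, then $\cf\gk=\cf\delta$ in $V[G]$.
\end{claim}
\begin{proof}
Suppose $\rho=\xi+1$. Take $p\in G$ and $Z\in\cF_{<\xi}(d^p)\setminus U_\xi(d^p)$. By (U3), $Z$ reflects at $\nu^p_\gamma$ for all large $\gamma$. By Claim~\ref{generic}, the set $\{\gamma\mid\nu^p_\gamma\notin Z\}$ is unbounded in $\gk$, while its limit points below $\gk$ are bounded. Thus $\cf\gk=\omega$.

Suppose $\omega\le\delta<\gl$. Apply Lemma~\ref{hereditary} along a cofinal subset of $\rho$, and lift to $d=d^p$ for some $p\in G$ with $\delta\subseteq d$. We get in $V$ small hereditary sets $W_l\subseteq\OB(d)$, $l<\delta$, such that each $U_\zeta(d)$ contains one of them. Write $\nu_\gamma=\nu^p_\gamma$. By (U2) and Claim~\ref{generic} there is $\gamma^*\ge\gamma^p$ such that for each $\gamma\in C$ above $\gamma^*$,
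\[
\nu_\gamma\in W_l\quad\text{for some }l\in\delta\cap\dom\nu_\gamma .
\]
If $\gamma$ is a limit point, then for this $l$ and all large $\beta\in C\cap\gamma$ we have
\begin{equation}\tag{$\dagger$}
\nu_\beta\in W_l\quad\text{and}\quad l\in\dom\nu_\beta .
\end{equation}
Note also that if $a\subseteq\delta$ is in $V$ and has size less than $\min\{\delta,\gk\}$ there, then $\bigcup_{l\in a}W_l$ is small. So unboundedly many $\nu_\gamma$ lie outside this union.

If $\delta<\gk$, then for $k<\delta$ let $\gamma_k$ be the least $\gamma>\gamma^*$ with $\nu_\gamma\notin\bigcup_{l\le k}W_l$. This sequence is nondecreasing. Suppose its supremum $\gamma$ is below $\gk$, and take $l$ as above. For $k\ge l$ we have $\nu_{\gamma_k}\notin W_l$, so $\gamma_k<\gamma$. This contradicts $(\dagger)$. Hence the sequence is cofinal in $\gk$.

If $\delta\ge\gk$, start with any $\gamma_0\in C$ above $\gamma^*$. Let $\gamma_{n+1}$ be the least $\gamma>\gamma_n$ such that $\nu_\gamma\notin W_l$ for all $l\in\delta\cap\dom\nu_{\gamma_n}$. If $\sup_n\gamma_n<\gk$, then $(\dagger)$ fails at this supremum. So $\cf\gk=\omega$.
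\end{proof}

\begin{claim}\label{regular}
If $\cf^V\rho\ge\gl$, then $\gk$ is regular in $V[G]$.
\end{claim}
\begin{proof}
Since $|\OB(d)|<\gl\le\cf\rho$, the small sets are closed under unions of fewer than $\gk$ sets and under diagonal unions.

Let $\dot\beta$ name an ordinal below $\gk$. Let $D$ be the set of conditions $p$ for which there is a small $W\subseteq\OB(d^p)$ such that
\[
p\Vdash\text{``if $\gamma\in C$, $\gamma>\gamma^p$ and $\nu^p_\gamma\notin W$, then $\dot\beta<\gamma$''}.
\]
This set is $*$-open. It is dense, since we may decide $\dot\beta$, shrink the top set to objects above the value, and take $W=\emptyset$.

We show that $D$ is saturated. Suppose $x\cat b[B,\nu]\in D$, with witness $W^\nu$, for all $\nu$ in a set $X\in U_\xi$. Enlarge the domain of $b$, and intersect $B$ and $X$ with a small set in $\cF_{<\xi+1}$ given by Lemma~\ref{hereditary}. Thus we may assume that $B$ and $X$ are small. Then so is
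\[
W=B\cup X\cup\{\mu\mid\exists\nu\in X\ (\nu<\mu\text{ and }\mu\in W^\nu)\}.
\]
Take $b^*$ from Lemma~\ref{predense}, and suppose $x\cat b^*\in G$. Then $x\cat b[B,\nu]\in G$ for some $\nu\in X$. By Claim~\ref{generic}(3), the generic objects of $x\cat b^*$ which precede $\nu$ lie in $B$. So a generic object $\nu_\gamma$ outside $W$ is above $\nu$ and outside $W^\nu$. Hence $\dot\beta^G<\gamma$. This shows $x\cat b^*\in D$.

Now let $\dot k$ name a function from some $\tau<\gk$ to $\gk$, and let $s\cat b$ be a condition. Apply Lemma~\ref{main} to the sets $D_\alpha$ associated with $\dot k(\alpha)$, $\alpha<\tau$, one after the other. We get $b^*\le^*b$ such that for each $\alpha$ there are densely many $x\le s$ with $x\cat b^*\in D_\alpha$. Choose a witness for each such pair $\seq{\alpha,x}$. The union $W$ of these witnesses is small. So $s\cat b^*$ forces that some $\nu_\gamma$ is outside $W$, and that $\gamma$ bounds $\dot k$.
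\end{proof}

We now drop the assumption $\mo(u)=\rho$.

\begin{claim}\label{measurable}
If $\rho<\mo(u)$, then $\gk$ is measurable in $V[G]$.
\end{claim}
\begin{proof}
Say that $p$ \emph{accepts} a name $\dot Y$ for a subset of $\gk$ if $p\cat\nu\Vdash\gk_\nu\in\dot Y$ for $U_\rho(d^p)$-almost all $\nu$. Since $\rho>0$, almost all $\nu$ have $\mo(\nu)>0$. So by Claim~\ref{commute}, if $q\le p$ then $q\cat\nu\le p\cat(\nu\res d^p)$ for almost all $\nu$. Thus acceptance passes to extensions. It follows that
\[
\cU=\{\dot Y^G\mid\text{some $p\in G$ accepts }\dot Y\}
\]
is a proper filter containing the cobounded sets.

Let $\dot k$ name a function from $\gk$ to some $\tau<\gk$, and let $p\in\PP$. By Corollary~\ref{next} and $\gk$-completeness there are $y\cat b'\le p$, a set $B\in\cF_{<\rho}$, and $\alpha<\tau$ such that $y\cat b'[B,\nu]\Vdash\dot k(\gk_\nu)=\alpha$ for $U_\rho$-almost all $\nu$. As $\cF_{<\rho}=\cF$, we may shrink the set of $b'$ to $B$. The resulting condition accepts $\dot k^{-1}\{\alpha\}$. So $\cU$ contains a piece of every partition of $\gk$ into fewer than $\gk$ pieces. Hence it is a $\gk$-complete ultrafilter.
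\end{proof}

\begin{claim}\label{notmeasurable}
If $\mo(u)\le\gee$, then $\gk$ is not measurable in $V[G]$.
\end{claim}
\begin{proof}
Set $\theta=\mo(u)$. By Lemma~\ref{repeat} and Claim~\ref{singular} we may assume $\cf^V\theta\ge\gl$. We first prove the following statement in $V[G]$.
\begin{quote}
$(\ddagger)$ If $k\colon\gk\to\gk$ and $k(\gamma)<h_\theta(\gamma)$ for all large $\gamma\in C$, then there is $\alpha<\theta$ such that $k(\gamma)<h_\alpha(\gamma)$ for unboundedly many $\gamma\in C$.
\end{quote}
Suppose $\theta\in d^p\cup\{\gee\}$, and $p$ forces $\dot k(\gamma)<\nu^p_\gamma(\theta)$ for all $\gamma\in C$ above $\gamma^p$. It suffices to find an extension of $p$ forcing the conclusion.

Let $D$ be the set of $q\le p$ for which there is $\beta\in d^q\cap\theta$ such that $q\cat\nu\Vdash\dot k(\gk_\nu)=\nu(\beta)$ for $U_0(d^q)$-almost all $\nu$. This set is $*$-open. It is dense below $p$ by Corollary~\ref{next} for $\xi=0$, together with (U5).

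Take a good pair $\seq{N,f}$ with $D\in N$ and $f\supseteq f^p$. Set $\alpha=\sup(N\cap\theta)<\theta$. Choose $p^*\le^*p$ with $f^{p^*}\supseteq f$ and $\alpha\in d^{p^*}$. Let $q\le p^*$ be in $D$. By Lemmas~\ref{good} and \ref{reduce} there is $q_0\in D\cap N$ with the same stem as $q$ and with $f^{q_0}\subseteq f^q$. The witness $\beta$ for $q_0$ is in $N$, so $\beta<\alpha$. Let $q_1$ be a common direct extension of $q$ and $q_0$. For $U_0$-almost all $\nu$,
\[
q_1\cat\nu\Vdash\dot k(\gk_\nu)=\nu(\beta)<\nu(\alpha).
\]
Here $\gk_\nu$ can be arbitrarily large. So $p^*$ forces the conclusion of $(\ddagger)$.

Now suppose $\cU$ is a normal measure on $\gk$ in $V[G]$. For $\gamma\in C$ write $\mo(\gamma)$ for the length of the system $v$ attached to $\gamma$. If $\gamma$ is a limit point, then $G_v$ gives its own functions $h^\gamma_\beta$, $\beta\le\gee_v$. They increase with $\beta$ modulo bounded subsets of $\gamma$. By Claim~\ref{generic}(3), for each $\alpha\le\gee$ and all large limit points $\gamma$, the functions $h_\alpha\res\gamma$ and $h^\gamma_{h_\alpha(\gamma)}$ agree on a final segment of $C\cap\gamma$.

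By (U5), $\mo(\gamma)<h_\theta(\gamma)$ for all large $\gamma$. For large limit points $\gamma$ choose $k^\gamma\colon\gamma\to\gamma$ which agrees with $h^\gamma_{\mo(\gamma)}$ on a final segment of $C\cap\gamma$. Then $k^\gamma<h_\theta$ on a final segment of $C\cap\gamma$. By normality there is $k$ such that $k\res\gamma=k^\gamma$ for $\cU$-almost all $\gamma$. Pressing down on the starting point of the final segment, we get $k<h_\theta$ on a final segment of $C$.

Take $\alpha<\theta$ as in $(\ddagger)$. For $\cU$-almost all $\gamma$, the function $h^\gamma_{\mo(\gamma)}$ is below $h^\gamma_{h_\alpha(\gamma)}$ unboundedly often in $\gamma$. Hence $\mo(\gamma)<h_\alpha(\gamma)$ for $\cU$-almost all $\gamma$.

On the other hand, take $p\in G$ with $\alpha\in d^p$, and let $Z=\{\nu\in\OB(d^p)\mid\mo(\nu)<\nu(\alpha)\}$. Then $Z\in U_\zeta(d^p)$ iff $\zeta<\alpha$. So $\nu^p_\gamma\notin Z$ for unboundedly many $\gamma$. By (U3), for all large $\gamma$, if $\nu^p_\gamma\in Z$ then $Z$ reflects at $\nu^p_\gamma$. By Claim~\ref{generic}(5), the set $\{\gamma\mid\mo(\gamma)\ge h_\alpha(\gamma)\}$ contains a club. So it belongs to $\cU$, a contradiction.
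\end{proof}

\begin{proof}[Proof of Theorem~A]
Take $u$ from Claim~\ref{getsystem}. For $v=u$, clauses (1)--(6) follow from Lemma~\ref{repeat} and Claims~\ref{above}, \ref{bounded}, \ref{singular}, \ref{regular}, \ref{measurable} and \ref{notmeasurable}.

These results hold for every system of positive length, so for the other $v\in\cL$ the clauses hold in $V[G_v]$. The next point of $C$ after $\gk_v$ is a $V$-inaccessible above the rank of $v$. By Claim~\ref{bounded}, $V[G]$ and $V[G_v]$ have the same bounded subsets of it. So the clauses hold in $V[G]$.

Finally, suppose a cardinal is collapsed and gets cardinality $\gamma$. If $\gamma\ge\gk$, apply Claim~\ref{above}. If $\gamma<\gk$, then by Claim~\ref{bounded} the collapse occurs in $V[G_v]$ for some $v\in\cL$ with $\gk_v\le\gamma$. Apply Claim~\ref{above} to $v$.
\end{proof}

\section{Keeping $\gk$ Supercompact}\label{sec:sc}

\begin{definition}
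A base is \emph{thin} if any two members of $\TT$ differ at fewer than $\gk$ points of their common domain.
\end{definition}

\begin{claim}\label{sc}
Suppose $\gk$ is supercompact and $\seq{\gk,\gl,\gee,\TT}$ is a thin base. There is a system $u$ on this base, with $\mo(u)>0$, such that $\PP(u)$ forces that $\gk$ is supercompact.
\end{claim}
\begin{proof}
Set $\sigma=|\gee|^{<\gl}$. Let $\gamma\ge\sigma^+$ be a cardinal and let $j\colon V\to M$ witness that $\gk$ is $\gamma$-supercompact. Use Lemma~\ref{step} with $j$ at every step to build a system $w$ of length $\sigma^+$. It has a repeat point. Hence $u=w\res\rho(w)$ satisfies
\[
\mc(d)=\seq{u,(j\res d)^{-1}}\in j(A)\quad\text{for all $d$ and all }A\in\cF_u(d).
\]
There is only a set of possibilities for $u$. Fix one which arises for unboundedly many $\gamma$. Let $G\subseteq\PP=\PP(u)$ be generic.

Given $\delta\ge\gk$, choose such a $\gamma\ge\delta$, with its embedding $j$, so large that there are names $\seq{\dot Y_\alpha\mid\alpha<\gamma}$ forced to list all subsets of $\mathcal P_\gk(\delta)$. For $p\in\PP$ the object $\mc(d^p)$ is addable to the top of $j(p)$. The equations in the proof of Lemma~\ref{step} give
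\[
j(p)\cat\mc(d^p)=p\cat b_p,
\]
where $b_p$ is a block for $j(u)$ with function $j(f^p)\up\mc(d^p)$.

These functions are pairwise compatible. To see this, let $p,q\in\PP$ and $d=d^p\cap d^q$. At a point $j(\alpha)$ with $\alpha\in d$, both functions have the value $\seq{\gk,\alpha,\emptyset}$. On $j(d)\setminus j''d$ they agree with $j(f^p)$ and $j(f^q)$, respectively. Let $a$ be the set where $f^p$ and $f^q$ differ. By thinness, $j(a)=j''a\subseteq j''d$. So the functions agree on $j(d)\setminus j''d$ as well.

The family $\{b_p\mid p\in\PP\}$ is in $M$ and has size less than $j(\gk)$. So it has a common direct extension $b^*$ in $M$. We may assume that all objects in $b^*$ have $\gk_\nu>\gamma$. Then $p\cat b^*\le j(p)$ for every $p\in\PP$.

Let $H\subseteq j(\PP)/b^*$ be generic over $V[G]$. The conditions $p\cat q$ with $p\in G$ and $q\in H$ generate an $M$-generic filter $K\supseteq j''G$. Lift $j$ to $j\colon V[G]\to M[K]$. The set
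\[
\{\alpha<\gamma\mid j''\delta\in j(\dot Y_\alpha)^K\}
\]
belongs to $M[K]$. By Claim~\ref{bounded}, applied in $M$, it belongs to $M[G]\subseteq V[G]$. Hence the normal fine ultrafilter on $\mathcal P_\gk(\delta)$ derived from the lifted embedding is in $V[G]$.
\end{proof}

It remains to produce a thin base. Let $\bS(\gk,\gl,\gee)$ be the set $\CC=\CC(\gk,\gl,\gee)$ with the following preorder: $g\le f$ if $\dom g\supseteq\dom f$ and $g$ differs from $f$ at fewer than $\gk$ points of $\dom f$.

\begin{lemma}\label{thin}
The forcing $\bS=\bS(\gk,\gl,\gee)$ is $\gk$-directed closed and adds no sequences of ordinals of length less than $\gl$. If $2^{<\gl}=\gl$, it preserves cofinalities. If $S\subseteq\bS$ is generic, then $\seq{\gk,\gl,\gee,S}$ is a thin base in $V[S]$.
\end{lemma}
\begin{proof}
Take a directed family of fewer than $\gk$ conditions. There are fewer than $\gk$ points at which two of its members disagree. So any function choosing, at each point of the union of the domains, one of the values given there is a lower bound.

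The identity is a projection from $\CC$ to $\bS$. Indeed, if $g\le_{\bS}f$, then overwriting $g$ by $f$ gives an extension of $f$ in $\CC$ which is equivalent to $g$ in $\bS$. The quotient is $S$ ordered by reverse inclusion. The forcing $\CC$ is $\gl$-closed, and it has the $\gl^+$-cc if $2^{<\gl}=\gl$. This gives the preservation statements. It also shows that the quotient adds no short sequences over $V[S]$.

Thinness holds because $S$ is a filter, and (B1) holds by genericity. By (B1) the quotient is separative, so (B3) follows. For (B2), let a function $f$ be the union of fewer than $\gk$ members of $S$. Take $g\in S$ with the same domain. By thinness $g$ differs from $f$ at fewer than $\gk$ points, so $f\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By \cite{Laver} there is $\ell\colon\gk\to V_\gk$ such that for every set $x$ and every cardinal $\theta\ge\gk+|\mathrm{tc}(x)|$, some $\theta$-supercompactness embedding $j$ has $j(\ell)(\gk)=x$. Let $\RR$ be the following Easton support iteration of length $\gk+1$. Suppose $\alpha<\gk$, $\ell''\alpha\subseteq V_\alpha$, and $\ell(\alpha)=\seq{\gl',\gee',\theta'}$ with $\seq{\alpha,\gl',\gee'}$ suitable. Then at stage $\alpha$ we force with $\bS(\alpha,\gl',\gee')$. At stage $\gk$ we force with $\bS(\gk,\gl,\gee)$. The other stages are trivial.

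The iteration up to a nontrivial stage $\alpha$ has size at most $\alpha$. So the triple used there remains suitable, and $2^{<\gl'}=\gl'$ still holds. By Lemma~\ref{thin} the iterand is $\alpha$-directed closed and preserves cofinalities. The usual factoring argument under the GCH shows that $\RR$ preserves cofinalities. It also preserves $2^{<\gl}=\gl$ and the value of $|\gee|^{<\gl}$.

Laver's argument shows that $\gk$ remains supercompact. Given $\delta$, take $\theta$ much larger than $\delta$ and $|\RR|$, and a $\theta$-supercompactness embedding with $j(\ell)(\gk)=\seq{\gl,\gee,\theta}$. Then $j(\RR)$ is $\RR$ followed by a $\theta^+$-closed forcing. The pointwise image of the last generic filter has a lower bound, by directed closure. Below this master condition $j$ lifts. By closure, the derived measure on $\mathcal P_\gk(\delta)$ is already in $V^{\RR}$.

In $V^{\RR}$ there is a thin base with parameters $\gk,\gl,\gee$. Take $u$ from Claim~\ref{sc}. The proof of clauses (1)--(6) and of the statement on preserved cardinals applies to any system, and so to $u$. The equation $2^{<\gl}=\gl$ holds in the ultrapower from which $u$ was derived. Hence there is a condition with empty stem all of whose objects satisfy $2^{<\gl_\nu}=\gl_\nu$. Below it the intervals $(\gl_v,2^{<\gl_v}]$ are empty, so the collapsed cardinals are exactly those in the intervals $(\gk_v,\gl_v)$.
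\end{proof}

\end{document}
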